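\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,esint,vmargin}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\mH}{{\mathcal H}}
\newcommand{\mE}{{\mathcal E}}
\newcommand{\mM}{{\mathcal M}}
\newcommand{\mS}{{\mathcal S}}
\newcommand{\mT}{{\mathcal T}}
\newcommand{\mW}{{\mathcal W}}
\newcommand{\pd}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[Rectifiability of elliptic measure]{On the rectifiability of elliptic measure for transversally independent coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

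\begin{document}

\begin{abstract}
We solve the one-phase free boundary problem for the elliptic measure of real equations $\divv A\nabla u=0$ in $\R^{1+n}$ with $t$-independent coefficients, which need be neither symmetric nor continuous. In any bounded domain, the part of elliptic measure that is absolutely continuous with respect to $\mH^n$ on a set of finite measure is rectifiable, except on a set with null vertical projection where every blow-up is independent of $t$. This exception can occur. It disappears when $A$ depends on one variable only. In that case we also prove, with no connectivity assumption, that the weak-$A_\infty$ property forces an Ahlfors regular boundary to be uniformly rectifiable.
\end{abstract}

\maketitle

\section{Introduction}

Our purpose is to prove converses to the solvability theorems for real elliptic equations $Lu=\divv A\nabla u=0$ in $\R^{1+n}$ whose coefficients are measurable and independent of one variable $t$.

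Those theorems take the domain as given: it is a half-space, or lies above a Lipschitz graph. The elliptic measure $\omega$ is then in $A_\infty$. This is due to Jerison and Kenig \cite{JK} for symmetric matrices, through a Rellich identity, and to \cite{KKPT,HKMP} in general. For block triangular matrices, even complex ones, Auscher, McIntosh and Mourgoglou \cite{AMM} obtain $L^2$ solvability from one half of the Rellich estimate. We ask what absolute continuity of $\omega$, or solvability of the Dirichlet problem, says about a boundary that is not known in advance.

For the Laplacian there are two answers. In any domain \cite{AHM},
\begin{equation}\label{eq:qual}
\mH^n(E)<\infty,\quad \omega|_E\ll\mH^n|_E\quad\Longrightarrow\quad \omega|_E \text{ is rectifiable}.
\end{equation}
In an open set $\Omega$ with interior corkscrews and Ahlfors regular boundary \cite{HLMN},
\begin{equation}\label{eq:quant}
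\omega\in\text{weak-}A_\infty\quad\Longrightarrow\quad\pd\Omega\text{ is uniformly rectifiable}.
\end{equation}
The extensions to variable coefficients that we know of all restrict the oscillation of $A$ in every direction. Implication \eqref{eq:qual} holds for H\"older coefficients \cite{PPT} and under conditions of Dini mean oscillation type \cite{MMP}. Implication \eqref{eq:quant} holds under an $L^1$ Carleson condition on $\nabla A$, with hypotheses on both $L$ and its adjoint \cite{AGMT}. In uniform domains it holds under the Dahlberg--Kenig--Pipher condition \cite{HMMTZ}; see also \cite{TZ} for $W^{1,1}$ coefficients. Some restriction is needed: David and Mayboroda \cite{DM} found a planar equation whose elliptic measure is comparable to length on the four corner Cantor set.

We prove that \emph{both \eqref{eq:qual} and \eqref{eq:quant} hold for every real elliptic matrix that depends measurably on a single variable} (Theorems \ref{thm:layer} and \ref{thm:UR}). We call such coefficients layered. By the example of \cite{DM}, one variable cannot be replaced by two. In the plane, \eqref{eq:qual} thus holds for all real $t$-independent coefficients.

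For general $t$-independent coefficients in higher dimensions, the product of the Cantor set with the $t$-axis is a counterexample to \eqref{eq:qual}. We show that all counterexamples have this shape infinitesimally (Theorem \ref{thm:tind}). Under the hypotheses of \eqref{eq:qual}, up to an $\omega$-null set,
$$E=R\cup V,$$
where $R$ lies in countably many Lipschitz graphs $t=\Psi(x)$, the vertical projection of $V$ is Lebesgue null, and every blow-up of the Green function at a point of $V$ is independent of $t$.

The proofs of \eqref{eq:qual} quoted above rest on the fact that boundedness of the Riesz transform implies rectifiability. We cannot reduce to this, as our operators need not be close to constant coefficient ones at any scale. Instead we pick a point where the $t$-derivative of the Green function is nearly maximal, and we lower a Lipschitz graph onto the boundary. By the theorem of \cite{HKMP}, the derivative stays large on many vertical segments, all the way down to the graph. The Green function then grows too fast on these segments to leave a gap between the graph and the boundary. The errors are controlled by the $L^2$ bounds for layer potentials, which Ros\'en \cite{R} derived from the first order formalism of \cite{AAM}.

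Some ideas are borrowed. Sawtooth regions are used as in the local Fatou theorems of Privalov and Calder\'on. The covering in Section \ref{sec:layer} is modelled on \cite[3.3.5]{Fe}. The last section follows the scheme of \cite{HLMN}, with a new argument in place of the square function estimate used there. We do not treat the two-phase problem, and the maximum principle confines us to real equations.

\section{Notation}

We assume $n\ge2$; for $n=1$ see Remark \ref{rem:plane}. Points of $\R^{1+n}$ are $X=(t,x)$, with $\pi(X)=x$ and $e_0=(1,0)$. Balls are $B(X,r)\subset\R^{1+n}$ and $\Delta(x,r)\subset\R^n$, and $B_r=B(0,r)$. A set is rectifiable if countably many Lipschitz graphs, in any directions, cover it up to an $\mH^n$-null set. A measure $\mu\ll\mH^n$ is rectifiable if it is carried by such a set.

The matrix $A$ is real and measurable, with
$$A\xi\cdot\xi\ge\lambda|\xi|^2,\qquad |A|\le\lambda^{-1},\qquad 0<\lambda\le 1.$$
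It is always independent of $t$. It is \emph{layered} if it depends only on $x_n$. We set $L=\divv A\nabla$. Solutions and subsolutions belong to $W^{1,2}_\loc$. Subsolutions are taken in their upper semicontinuous representative.

We use freely the estimates of Caccioppoli, De Giorgi, Nash and Moser. If $Lh=0$ in $B=B(X,r)$, then $\pd_th$ is also a solution. So for some $\alpha\in(0,1)$ and every constant $c$,
\begin{equation}\label{eq:dt}
\sup_{\frac12B}|\pd_th|+r^\alpha[\pd_th]_{C^\alpha(\frac12B)}\lesssim\frac1r\fint_B|h-c|.
\end{equation}
The fundamental solution satisfies $-L\mE(\cdot,Y)=\delta_Y$ and $\mE(X,Y)\approx|X-Y|^{1-n}$, with the corresponding H\"older estimates, and $\int_{B(Y,r)}|\nabla_X\mE(X,Y)|\,dX\lesssim r$; see \cite{HK}. We write $P\nu=\int\mE(\cdot,Y)\,d\nu(Y)$.

Let $\Omega$ be a bounded open set and $\omega=\omega^{X_0}$ its elliptic measure with pole $X_0$. The Green function
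\begin{equation}\label{eq:green}
u(Y)=\mE(X_0,Y)-\int\mE(Z,Y)\,d\omega(Z)
\end{equation}
is nonnegative and satisfies $\divv A^T\nabla u=\omega$ away from $X_0$. It vanishes outside $\Omega$ except on a polar set, hence $\omega$-almost everywhere. Our classes of coefficients are stable under transposition, so we may work with nonnegative subsolutions of $L$ itself.

\section{Subsolutions and their blow-ups}

Let $u\ge0$ satisfy $Lu=\mu\ge0$ in an open set. For a ball $B=B(Z,r)$ well inside this set, Caccioppoli's inequality gives
\begin{equation}\label{eq:cacc}
\Big(\fint_B|\nabla u|^2\Big)^{1/2}+\frac{\mu(B)}{r^n}\lesssim\frac1r\sup_{2B}u .
\end{equation}
Conversely, if $u(Z)=0$ then
\begin{equation}\label{eq:growth}
\frac1r\sup_Bu\lesssim\sup_{s\le2r}\frac{\mu(B(Z,s))}{s^n}.
\end{equation}
Indeed, adding to $u$ the Green potential of $\mu$ in $2B$ gives a solution $h\ge u$ with $h(Z)\lesssim\int_{2B}|Z-Y|^{1-n}d\mu(Y)$, and Harnack's inequality applies to $h$.

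We study the set where $u$ vanishes linearly,
$$E_u=\Big\{Z:\ 0<\limsup_{r\to0}\ r^{-1}\sup_{B(Z,r)}u<\infty\Big\}.$$
By \eqref{eq:cacc} and \eqref{eq:growth}, it consists of the zeros of $u$ at which $\Theta^*(Z)=\limsup_{r\to0}r^{-n}\mu(B(Z,r))$ is positive and finite. The density theorem \cite[Theorem 6.9]{Ma} has two consequences. First, $\mu$ and $\mH^n$ have the same null sets in $E_u$. Second, if $u$ is given by \eqref{eq:green} and $E$ is a Borel set, then
\begin{equation}\label{eq:EinEu}
\mH^n(E)<\infty,\quad\omega|_E\ll\mH^n|_E\quad\Longrightarrow\quad\omega(E\setminus E_u)=0 .
\end{equation}

For $Z\in E_u$ put $u_{Z,r}(X)=r^{-1}u(Z+rX)$. As $r\to0$, these functions are bounded in $L^\infty_\loc\cap W^{1,2}_\loc$. Their subsequential limits in $L^2_\loc(\R^{1+n})$ are the \emph{blow-ups} of $u$ at $Z$. They form a compact set $\mT(Z)$, stable under $v\mapsto v_{0,r}$. By Moser's local bound, $\mT(Z)\ne\{0\}$. Define
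$$M(Z)=\sup_{v\in\mT(Z)}\esssup\pd_tv,\qquad
\theta_m(Z,r)=\inf\Big\{\fint_{B_1}|u_{Z,r}-v|:\ \pd_tv\le m\text{ in }B_1\Big\}.$$
By compactness and dilation invariance, $M(Z)\le m$ if and only if $\theta_m(Z,r)\to0$ as $r\to0$. Since $\theta_m$ is continuous, $M$ is a Borel function.

Call a compact set $F\subset E_u$ \emph{admissible}, with constant $C_0$, if $\mu(F)>0$ and $u\le C_0\dist(\cdot,F)$ near $F$. Every Borel subset of $E_u$ of positive measure contains an admissible set.

Let $Z$ be a $\mu$-density point of such a set, and let $u_k=u_{Z,r_k}\to v\in\mT(Z)$. Denote by $L_k$, $P_k$, $\mu_k=L_ku_k$ and $F_k=r_k^{-1}(F-Z)$ the rescaled objects. Along a subsequence, $d_k=\dist(\cdot,F_k)$ converges locally uniformly to some $d_\infty$. On each fixed ball, $u_k\le C_0d_k$ for large $k$, and $\mu_k$ has bounded mass. As $Z$ is a density point, we can let $R_k\to\infty$ so slowly that
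$$\nu_k=\mu_k|_{B_{R_k}\setminus F_k}\quad\text{satisfies}\quad\|\nu_k\|\to0 .$$
Set
$$p_k=P_k\nu_k,\qquad h_k=u_k+p_k .$$
Here $p_k\in W^{1,2}_\loc$ because $0\le\nu_k\le\mu_k\in W^{-1,2}_\loc$. We have $L_kh_k=0$ in $B_{R_k}\setminus F_k$, and $h_k\to v$ in $L^1_\loc$. We keep this notation whenever we blow up.

\begin{lem}\label{lem:slope}
The functions $\pd_th_k$ converge to $\pd_tv$ locally uniformly in $\{d_\infty>0\}$, and $\pd_tv=0$ almost everywhere on $\{d_\infty=0\}$. Moreover $M(Z)\lesssim C_0$.
\end{lem}

\begin{proof}
We have $0\le v\le C_0d_\infty$. So $v$, and almost everywhere its gradient, vanish on $\{d_\infty=0\}$. Elsewhere apply \eqref{eq:dt} to $h_k$ on $B(Y,d_\infty(Y)/2)$.
\end{proof}

We also need convergence of gradients. The truncation in the next proof is that of \cite{BM}.

\begin{lem}\label{lem:grad}
Let $w_k$ be bounded in $W^{1,2}_\loc$ and tend to $0$ in $L^2_\loc$. Suppose that the $L_kw_k$ are measures with locally bounded total variation, the ellipticity constant being fixed. Then $\nabla w_k\to0$ in $L^1_\loc$, and so $L_kw_k\to0$ as distributions.
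\end{lem}

\begin{proof}
Let $\zeta\ge0$ be a cutoff function and $\eta>0$. Testing with $\zeta\max(-\eta,\min(w_k,\eta))$ gives $\int_{|w_k|<\eta}\zeta|\nabla w_k|^2\le C\eta$. The integral of $\zeta|\nabla w_k|$ over $\{|w_k|\ge\eta\}$ tends to $0$ by the Cauchy--Schwarz inequality. Let $k\to\infty$ and then $\eta\to0$.
\end{proof}

\section{Estimates on Lipschitz graphs}

We use two results on $t$-independent equations, with constants depending only on $n$ and $\lambda$.
\begin{enumerate}
\item[(A)] For $f\in L^2(\R^n)$, regarded as a measure on $\{t=0\}$, one has $\|\widetilde N(\nabla Pf)\|_2\lesssim\|f\|_2$. Here $\widetilde N$ is the non-tangential maximal function of $L^2$ Whitney averages, in either half-space. See \cite{R} and \cite[Theorem 1.1]{HMM}.
\item[(B)] The elliptic measure of $\R^{1+n}_+$ belongs to $A_\infty(dx)$. See \cite{HKMP}.
\end{enumerate}
If $\Psi:\R^n\to\R$ is Lipschitz, the map $(t,x)\mapsto(t-\Psi(x),x)$ flattens its graph and preserves $t$-independence.

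\begin{lem}\label{lem:weak}
Let $\Psi$ be $N$-Lipschitz, and set $\mM w(x)=\sup_{r>0}\fint_{B((\Psi(x),x),r)}|\nabla w|$. For every finite, compactly supported measure $\nu\ge0$ on $\R^{1+n}$ and every $\eta>0$,
$$|\{\mM P\nu>\eta\}|\le C_N\,\eta^{-1}\|\nu\| .$$
\end{lem}

\begin{proof}
We may assume $\Psi=0$. The function $\mM w$ is dominated by the Hardy--Littlewood maximal functions of $\widetilde N(\nabla w)$ for the two half-spaces. So (A) gives
\begin{equation}\label{eq:L2}
\|\mM Pf\|_2\lesssim\|f\|_2 .
\end{equation}
Next, if $Lh=0$ in $B=B((0,x_0),4\rho)$, then
\begin{equation}\label{eq:local}
\int_{\Delta(x_0,\rho)}\ \sup_{r<\rho}\fint_{B((0,x),r)}|\nabla h|\ dx\lesssim\rho^{n-1}\sup_B|h| .
\end{equation}
To see this, bound $\sup_{|t|<\rho}|\nabla h(t,x)|^2$ by a multiple of $\fint_{-\rho}^\rho(|\nabla h|^2+\rho^2|\nabla\pd_th|^2)\,dt$. Then use Caccioppoli's inequality for $h$ and $\pd_th$, and the maximal theorem.

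Let $Y,Y'\in B((0,z),\ell)$ and $w=\mE(\cdot,Y)-\mE(\cdot,Y')$. At distance $r>2\ell$ from $(0,z)$ we have $|w|\lesssim\ell^\alpha r^{1-n-\alpha}$. Hence $\int_{B((0,z),r)}|\nabla w|\lesssim\ell^\alpha r^{1-\alpha}$ for $r\ge\ell$. On an annulus $R\le|x-z|<2R$ with $R\ge8\ell$, use this bound for radii above $R/8$ and \eqref{eq:local} for smaller radii. The integral of $\mM w$ over the annulus is then $\lesssim(\ell/R)^\alpha$. Thus
\begin{equation}\label{eq:horm}
\int_{|x-z|\ge8\ell}\mM w\lesssim1 .
\end{equation}
If $\nu$ is carried by $\{t=0\}$, the lemma follows from \eqref{eq:L2} and \eqref{eq:horm} by the Calder\'on--Zygmund decomposition.

For $Y=(s,z)$ with $s\ne0$, let $f_Y$ be the uniform probability density on $\Delta(z,|s|)$. We claim that $\|\mM(\mE(\cdot,Y)-Pf_Y)\|_1\lesssim1$. Outside $\Delta(z,16|s|)$ this is \eqref{eq:horm}. Inside, we treat $Pf_Y$ by \eqref{eq:L2}. We treat $\mE(\cdot,Y)$ by \eqref{eq:local} for radii below $|s|/8$, and by the $L^1$ bound on $\nabla\mE$ for larger radii. So we may replace the part of $\nu$ lying off $\{t=0\}$ by $\int f_Y\,d\nu(Y)$, with an error in $\mM P\nu$ of $L^1$ norm $\lesssim\|\nu\|$.
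\end{proof}

Write $D_\Psi=\{(t,x):\ |x|<\frac12,\ \Psi(x)<t<\frac12\}$.

\begin{lem}\label{lem:fatou}
Let $\Psi$ be $N$-Lipschitz, with $-N\le\Psi\le-\frac14$ on $\Delta(0,\frac12)$. There is $C_*=C_*(N,n,\lambda)\ge1$ such that, for every solution $W\ge0$ in $D_\Psi$, the inequality
$$\sup_{\Psi(x)<t\le0}W(t,x)\le C_*W(0)$$
holds on a subset of $\Delta(0,\frac14)$ of at least half its measure.
\end{lem}

\begin{proof}
Where $t\ge\Psi(x)+\frac18$, Harnack's inequality suffices. After flattening, $W$ is a nonnegative solution in the cylinder $(0,\frac34)\times\Delta(0,\frac12)$. Let $\omega'$ be the elliptic measure of this cylinder with pole $(\frac14,0)$. The non-tangential maximal function of $W$ belongs to $L^{1,\infty}(\omega')$, with norm at most $C_NW(0)$; see \cite{CFMS}, and \cite{KKPT} for non-symmetric matrices. On $\Delta(0,\frac14)$, the comparison principle shows that $\omega'$ is comparable to the elliptic measure of the half-space. By (B), subsets of small $\omega'$-measure have small Lebesgue measure.
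\end{proof}

The graphs we use are obtained by lowering a graph of slope $N$ onto a closed set.

\begin{lem}\label{lem:hull}
Let $F$ be closed with $1\le\dist(0,F)\le2$, and let $N\ge2$. Define
$$\Psi(x)=\max\big(-N,\ \sup\{s-N|x-z|:\ (s,z)\in F,\ s\le0\}\big).$$
\begin{enumerate}
\item $\Psi$ is $N$-Lipschitz, and $\Psi\le-\frac12$ on $\Delta(0,\frac12)$.
\item For $(t,x)\in D_\Psi$, one has $\dist((t,x),F)\ge(t-\Psi(x))/(5N)$.
\item If $|x|<\frac12$ and $X=(\Psi(x),x)\notin F$, there are $0<\ell\le-\Psi(x)$ and $Z\in F$ such that $|X+\ell e_0-Z|\le3\ell/N$.
\end{enumerate}
\end{lem}

\begin{proof}
A point $(s,z)\in F$ with $-\frac12<s\le0$ has $|z|>\frac34$, which gives (1). For (2), the points of $F$ with $s\le0$ lie on or below the graph, and the others are at distance at least $\frac14$ from $D_\Psi$. For (3), if $\Psi(x)=-N$, take $\ell=N$ and a point of $F$ nearest to $0$. Otherwise the supremum is attained at some $Z=(s,z)$, and we take $\ell=N|x-z|$.
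\end{proof}

\section{Transversally independent coefficients}

The next proposition is the main step.

\begin{prop}\label{prop:key}
Let $u\ge0$ and $Lu=\mu\ge0$. Up to an $\mH^n$-null set, $\{Z\in E_u:M(Z)>0\}$ is contained in countably many Lipschitz graphs $t=\Psi(x)$.
\end{prop}

\begin{proof}
Suppose not. Then there is an admissible set $F$, with constant $C_0$, that meets each such graph in an $\mH^n$-null set. By Lemma \ref{lem:slope} we may assume $m_0<M<\infty$ on $F$, for some $m_0>0$. Put
\begin{equation}\label{eq:N}
N=\max(2,24C_0/m_0),
\end{equation}
and $\ep=m_0/(8C_*)$, where $C_*$ is the constant of Lemma \ref{lem:fatou} for $N+1$. Shrinking $F$, we may assume that $m-\ep<M\le m$ on $F$ for some $m\ge m_0$. By Egorov's theorem, we may also assume that $\theta_m(\cdot,r)\to0$ uniformly on $F$.

At a density point of $F$, choose a blow-up $v$ with $\esssup\pd_tv>m-\ep$. By Lemma \ref{lem:slope}, $\pd_tv>m-\ep$ at some point where $d_\infty>0$. After a fixed translation and dilation, this point is $0$ and $d_\infty(0)=\frac32$. For large $k$ we have
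\begin{equation}\label{eq:top}
\pd_th_k(0)>m-\ep,
\end{equation}
and Lemma \ref{lem:hull} applies to $F_k$. Let $\Psi_k$ be the resulting function. Below, $o(1)$ refers to $k\to\infty$ and is uniform in the points considered. Constants may depend on $N$ and $C_0$.

\emph{Step 1: discarding the potential.} Define $\mM$ with $\Psi_k$. Let $\eta_k=\|\nu_k\|^{1/2}+1/k$ and $G_k=\{\mM p_k\le\eta_k\}$. By Lemma \ref{lem:weak}, $|\R^n\setminus G_k|\to0$. Let $x\in G_k$ and $X=(\Psi_k(x),x)$. Poincar\'e's inequality, summed over dyadic radii, gives a constant $c_X$ with
\begin{equation}\label{eq:pk}
\fint_{B(X,r)}|p_k-c_X|\lesssim\eta_kr\qquad\text{for all }r>0 .
\end{equation}
Put $\Phi_k=\Psi_k+\dist(\cdot,G_k)$. It is $(N+1)$-Lipschitz, and $\Phi_k\le-\frac14$ on $\Delta(0,\frac12)$ for large $k$.

\emph{Step 2: for large $k$, $\pd_th_k\le m+\ep$ in $D_{\Phi_k}$.} Let $Y=(t,z)\in D_{\Phi_k}$, $d=d_k(Y)$ and $B=B(Y,d)$. There is $x\in G_k$ with $|x-z|<t-\Psi_k(z)$. By Lemma \ref{lem:hull}(2), the point $X=(\Psi_k(x),x)$ satisfies $|X-Y|\lesssim d$. So $\fint_B|p_k-c_X|=o(1)d$ by \eqref{eq:pk}.

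The ball $B$ lies in a ball of radius $2d\lesssim1$ centered on $F_k$. The uniform convergence of $\theta_m$ therefore gives a function $w$ with $\pd_tw\le m$ in $B$ and $\fint_B|u_k-w|=o(1)d$. Hence
$$\fint_B|h_k-c_X-w|=o(1)d,\qquad\fint_B|h_k-c_X|\lesssim d .$$
Average $\pd_th_k$ against a mollifier of radius $\beta d$ centered at $Y$, where $\beta<\frac12$. With \eqref{eq:dt}, this gives
$$\pd_th_k(Y)\le m+C\beta^\alpha+o(1)\beta^{-n-2}.$$
Choose $\beta$ small and then $k$ large.

\emph{Step 3: many steep segments.} The function $W=m+\ep-\pd_th_k$ is a nonnegative solution in $D_{\Phi_k}$, and $W(0)\le2\ep$ by \eqref{eq:top}. Apply Lemma \ref{lem:fatou}, recalling that $\Phi_k=\Psi_k$ on $G_k$. For large $k$ we get a set of $x\in G_k\cap\Delta(0,\frac14)$ of positive measure such that
\begin{equation}\label{eq:steep}
\pd_th_k(t,x)\ge m_0/2\qquad\text{for }\Psi_k(x)<t\le0 .
\end{equation}

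\emph{Step 4: steep segments end on $F_k$.} Take such an $x$ and suppose that $X=(\Psi_k(x),x)\notin F_k$. Let $\ell$ be given by Lemma \ref{lem:hull}(3). For $0<\tau\le\ell$, the ball $B^\tau=B(X+\tau e_0,\tau/(5N))$ misses $F_k$. So $h_k-c_X=u_k+(p_k-c_X)$ is a solution in $B^\tau$. The subsolutions $(c_X-h_k)_+$ and $(h_k-c_X-\sup_{B^\tau}u_k)_+$ are both at most $|p_k-c_X|$ there. Moser's local bound and \eqref{eq:pk} give
$$-o(1)\tau\le h_k(X+\tau e_0)-c_X\le\sup_{B^\tau}u_k+o(1)\tau .$$
On $B^\ell$ we have $u_k\le C_0d_k\le4C_0\ell/N$. Integrate \eqref{eq:steep} from $X+\tau e_0$ to $X+\ell e_0$ and let $\tau\to0$. We obtain
$$m_0/2\le4C_0/N+o(1).$$
This contradicts \eqref{eq:N} for large $k$.

Thus $F_k$ meets the graph of $\Psi_k$ in a set whose projection has positive measure. This contradicts the choice of $F$.
\end{proof}

\begin{thm}\label{thm:tind}
Let $A$ be real, elliptic and independent of $t$, and let $u$ be a nonnegative subsolution. Let $V$ be the set of points of $E_u$ at which all blow-ups are independent of $t$. Then $|\pi(V)|=0$, and countably many Lipschitz graphs $t=\Psi(x)$ cover $\mH^n$-almost all of $E_u\setminus V$.

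In particular, let $\omega$ be the elliptic measure of a bounded domain, and let $E$ be a Borel set with $\mH^n(E)<\infty$ and $\omega|_E\ll\mH^n|_E$. Then $\omega|_E$ is carried by the union of countably many such graphs and of the set $V$ of the Green function.
\end{thm}

\begin{proof}
The statement on $E_u\setminus V$ follows from Proposition \ref{prop:key} and its image under $t\mapsto-t$. The last statement then follows from \eqref{eq:EinEu}. It remains to prove that $|\pi(V)|=0$.

Otherwise there is a compact set $K\subset V$ with $|\pi(K)|>0$, since $\mu$-null subsets of $V$ are $\mH^n$-null. Let $\gamma$ be the image of Lebesgue measure on $\pi(K)$ under the map sending $x$ to the highest point of $K$ above $x$. Then $\gamma\ll\mH^n|_K\ll\mu$. So there is an admissible set $F\subset K$ with $\mu|_F\le C\gamma$.

Blow up at a density point of $F$, along radii for which $\mu_k(B_1)$ is bounded below. We may assume that $\mu_k$ converges weakly to some $\mu_\infty\ne0$. The bound $\mu|_F\le C\gamma$ gives $\mu_\infty(\R\times\Delta)\le C|\Delta|$ for all open balls $\Delta$. On the other hand, $u_k(\cdot+se_0)-u_k\to0$ for every $s$, by the definition of $V$. By Lemma \ref{lem:grad}, $\mu_\infty$ is invariant under vertical translations. These two properties force $\mu_\infty=0$, a contradiction.
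\end{proof}

\begin{rem}\label{rem:sharp}
The set $V$ cannot be omitted. Let $K\subset\R^2$ be the four corner Cantor set. In \cite{DM} there are a scalar coefficient $a\approx1$ and a solution $G$ of $\divv a\nabla G=0$ off $K$, with $G\approx\dist(\cdot,K)$ near $K$. Regard $a$ and $G$ as functions of $(x_{n-1},x_n)$. Then $E_G=V=\R^{n-1}\times K$ is Ahlfors regular and purely unrectifiable. By the comparison principle, elliptic measure is locally comparable to $\mH^n$ on it. So Theorems \ref{thm:layer} and \ref{thm:UR} below fail for coefficients depending on two variables.
\end{rem}

\section{Layered coefficients}\label{sec:layer}

From now on $A$ is layered. Write $X=(X',y)$ with $y=x_n$, and $\nabla=(\nabla',\pd_y)$. Each of the $n$ coordinates of $X'$ can play the role of $t$.

Consider the change of variables
$$X'_j\mapsto X'_j-\int_0^y\frac{A_{nj}}{A_{nn}}\quad(0\le j<n),\qquad y\mapsto\int_0^y\frac1{A_{nn}} .$$
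It is bi-Lipschitz, so it preserves the hypotheses and conclusions of the theorems below. It turns $A$ into a layered matrix whose last row is $(0,\dots,0,1)$, and we assume that $A$ has this form. It is block triangular in the sense of \cite{AMM}, now with respect to $y$. All affine functions are solutions, and $Lv=v''$ for $v=v(y)$.

\begin{lem}\label{lem:convex}
Let $L_k$ be operators of this form with a fixed ellipticity constant. Let $u_k$ be solutions, or nonnegative subsolutions, in balls exhausting $\R^{1+n}$. If $u_k\to v=v(y)$ in $L^2_\loc$, then $v$ is convex, $\nabla u_k\to\nabla v$ in $L^1_\loc$, and $L_ku_k\to v''$.
\end{lem}

\begin{proof}
Test the inequality $L_ku_k\ge0$ with $\chi(X'/R)\psi(y)$, where $\chi,\psi\ge0$ are smooth and compactly supported and $\int\chi=1$. The last component of $A_k\nabla u_k$ is $\pd_yu_k$. By Caccioppoli's inequality on unit cubes, the other components contribute at most $CR^{n-1}$ as $k\to\infty$. Thus $R^n\int v'\psi'\le CR^{n-1}$, and letting $R\to\infty$ gives $v''\ge0$. Now apply Lemma \ref{lem:grad} to $u_k-v$.
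\end{proof}

Flatness of the blow-ups does not by itself imply rectifiability, since the lower density of $\mu$ may vanish. We use conservation of flux to conclude.

\begin{thm}\label{thm:layer}
Let $A$ be real, elliptic and layered. Then $E_u$ is rectifiable for every nonnegative subsolution $u$. In particular, \eqref{eq:qual} holds for the elliptic measure of every bounded domain.
\end{thm}

\begin{proof}
Suppose not, and apply Theorem \ref{thm:tind} in each coordinate of $X'$. We find an admissible set $F$ which meets every Lipschitz graph in an $\mH^n$-null set, and on which all blow-ups depend only on $y$. These blow-ups are convex and nonnegative, and vanish at $0$. By Lemma \ref{lem:convex}, for $Z=(Z',y_Z)\in F$,
\begin{equation}\label{eq:mono}
\fint_{B(Z,r)}|\nabla'u|+\big(\sgn(y_Z-y)\,\pd_yu\big)_+\longrightarrow0\qquad(r\to0).
\end{equation}
By Egorov's theorem we may assume that the convergence is uniform on $F$.

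Take a nonzero blow-up at a density point of $F$, and pass to the limit of its dilates at infinity. This gives a nonzero blow-up $v=a\max(y,0)+b\max(-y,0)$. Reflecting $y$ if needed, we assume $a>0$. Let $u_k\to v$.

We have $v\le C_0d_\infty$ and $\|\nu_k\|\to0$, and $\mu_k$ tends to $(a+b)\,dX'$ on $\{y=0\}$. So there are $\ep_k\to0$ such that $F_k\cap\overline{B_3}\subset\{y\le\ep_k\}$, and each point of $\{y=0\}\cap\overline{B_1}$ is within $\ep_k$ of $F_k$. Let $\kappa=\lambda/2$. Omitting the index $k$ from new objects, define
$$\Psi(W')=\max\{y_Z-\kappa|W'-Z'|:\ Z\in F_k\cap\overline{B_3}\}.$$
For $|W'|\le1$ we have $|\Psi(W')|\le2\ep_k$. Choose a maximizer $Z=Z(W')$ and put $\ell(W')=|W'-Z'|$, so that $\ell(W')\le3\ep_k/\kappa$.

The set of $|W'|\le1$ with $(W',\Psi(W'))\in F_k$ is compact and Lebesgue null. Cover it by finitely many open balls $\Delta(W_i',\rho_i)$, $i\in I$, centered on it, with $\sum_I\rho_i^n\le\ep_k$. On the rest of $\{|W'|\le1\}$ we have $\ell>0$. By compactness and Vitali's lemma, we can cover this rest by finitely many balls $\Delta(W'_i,\rho_i)$, $i\in J$, with $\rho_i=\ell(W_i')/4$ and $\sum_J\rho_i^n\lesssim1$. Define
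$$\chi_i(X)=\min\Big(1,\ \frac{\big(y-\Psi(W_i')+2\kappa|X'-W_i'|-3\kappa\rho_i\big)_+}{\kappa\rho_i}\Big),\qquad\chi=\min_{i\in I\cup J}\chi_i .$$
Since $\Psi$ is $\kappa$-Lipschitz, $\chi_i$ vanishes on and below the graph of $\Psi$ over $\Delta(W_i',\rho_i)$. Hence $\chi$ vanishes on and below the graph in $B_1$, and in particular on $F_k\cap B_1$. For the same reason,
$$T_i:=\{y>\Psi(X'),\ \chi_i<1\}\subset\{|X'-W_i'|<4\rho_i,\ |y-\Psi(W_i')|<4\kappa\rho_i\}.$$
So $\chi\to1_{\{y>0\}}$ almost everywhere in $B_1$. Moreover, if $i\in J$ and $Z=Z(W_i')$, then $y_Z=\Psi(W_i')+4\kappa\rho_i$, and therefore
\begin{equation}\label{eq:below}
T_i\subset B(Z,12\rho_i)\cap\{y<y_Z\}.
\end{equation}

Take $0\le\zeta\in C_0^\infty(B_1)$ with $\zeta(0)>0$, and test the equation with $\zeta\chi$:
\begin{equation}\label{eq:flux}
-\int\zeta\chi\,d\mu_k=\int\chi\,A_k\nabla u_k\cdot\nabla\zeta+\int\zeta\,A_k\nabla u_k\cdot\nabla\chi .
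\end{equation}
The left side is $O(\|\nu_k\|)$, so it tends to $0$. By Lemma \ref{lem:convex}, and because $A_k$ does not depend on $X'$, the first term on the right tends to $-a\int\zeta(X',0)\,dX'<0$.

Consider the last term. Almost everywhere in $B_1$, either $\nabla\chi=0$, or the point lies in some $T_i$ and $\nabla\chi=\nabla\chi_i$. As $|\nabla'\chi_i|=\lambda\,\pd_y\chi_i$, the last column of $A_k$ has nonnegative scalar product with $\nabla\chi_i$. Hence the last term is at most
$$C\sum_{i\in I\cup J}\frac1{\rho_i}\int_{T_i}|\nabla'u_k|+(\pd_yu_k)_+ .$$
For $i\in I$ the summand is $\lesssim\rho_i^n$, by \eqref{eq:cacc}. For $i\in J$ it is $o(1)\rho_i^n$, uniformly in $i$, by \eqref{eq:mono} and \eqref{eq:below}. So the sum tends to $0$, which contradicts \eqref{eq:flux}.

The statement on elliptic measure follows from \eqref{eq:EinEu}.
\end{proof}

\begin{rem}\label{rem:plane}
When $n=1$, every $t$-independent matrix is layered. Adding a dummy variable replaces $E_u$ by $E_u\times\R$ and $\mu$ by its product with length. If $E_u\times\R$ is rectifiable, then so is $E_u$, by slicing. Hence Theorem \ref{thm:layer} also holds in the plane.
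\end{rem}

\section{Uniform rectifiability}

Let $\Omega$ be bounded and open, $\Sigma=\pd\Omega$, $\sigma=\mH^n|_\Sigma$ and $\delta=\dist(\cdot,\Sigma)$. We assume the following for all balls $B=B(Z,r)$ with $Z\in\Sigma$ and $r<\operatorname{diam}\Sigma$.
\begin{itemize}
\item (Ahlfors regularity) $\sigma(B)\approx r^n$.
\item (Interior corkscrews) $\Omega\cap B$ contains a ball of radius $\approx r$.
\item (Weak-$A_\infty$) For $X\in\Omega\setminus4B$ and Borel sets $E\subset B$, with fixed $C,\vartheta>0$,
$$\omega^X(E)\le C\big(\sigma(E)/\sigma(B)\big)^\vartheta\,\omega^X(2B).$$
\end{itemize}
The last condition holds whenever the Dirichlet problem is solvable in $L^p(\sigma)$ for some $p<\infty$; see for instance \cite{MPT}.

We use dyadic cubes $Q\subset\Sigma$ with $\operatorname{diam}Q\le\ell(Q)\in2^{\mathbb Z}$. A family of cubes is \emph{Carleson} if its members contained in any cube $Q$ have total measure $\lesssim\sigma(Q)$. Given $0<\ep<1$, say that $\Sigma$ is \emph{flat at} $(Z,r)$ if there is an open half-space $H$ such that
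$$\dist(Z,\pd H)\le3r,\qquad H\cap\Sigma\cap B(Z,r/\ep)=\emptyset,\qquad\delta\le\ep r\ \text{ on }\pd H\cap B(Z,r/\ep).$$
A cube $Q$ is flat if $\Sigma$ is flat at $(Z,\ell(Q))$ for some $Z\in Q$. We need two known criteria.
\begin{enumerate}
\item[(C)] If for each $\ep$ the non-flat cubes form a Carleson family, then $\Sigma$ is uniformly rectifiable. This is the weak half-space approximation criterion of \cite{HLMN}.
\item[(D)] A family is Carleson if each cube $Q$ has a subset of measure $\ge c\,\sigma(Q)$ whose points belong to at most $C$ members of the family contained in $Q$. This is the John--Nirenberg lemma of \cite[Part IV]{DS}.
\end{enumerate}

\begin{lem}\label{lem:F}
For each cube $Q_0$ there are a compact set $F\subset Q_0$ with $\sigma(F)\gtrsim\sigma(Q_0)$, a radius $r_0\approx\ell(Q_0)$, and a multiple $u$ of a Green function with pole in $\{\delta>r_0\}$, such that, with $d=\dist(\cdot,F)$ and a uniform constant $C_0$,
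\begin{equation}\label{eq:F}
u\le C_0d\ \text{ on }\{d<r_0\},\qquad\sup_{B(Z,r)}u\ge r/C_0\ \text{ for }Z\in F,\ r<r_0 .
\end{equation}
\end{lem}

\begin{proof}
Let $B_0$ be a ball centered on $\Sigma$, of radius $R\approx\ell(Q_0)$, with $B_0\cap\Sigma\subset Q_0$. By the corkscrew condition and H\"older continuity at the boundary, there is a pole $X_0$ with $\delta(X_0)\approx R$ and $\omega(B_0)\ge\frac12$. Cover $B_0\cap\Sigma$ by boundedly many balls of radius $\delta(X_0)/5$. This gives $\omega(E)\lesssim(\sigma(E)/R^n)^\vartheta$ for $E\subset B_0$.

Let $\mu=R^n\omega$ and let $\Lambda$ be large. The points of $B_0\cap\Sigma$ where $\mu(B(Z,r))>\Lambda r^n$ for some $r\le R$ form a set of $\sigma$-measure $\lesssim R^n/\Lambda$, hence of small $\omega$-measure. Those where $\mu(B(Z,r))<r^n/\Lambda$ for some $r\le R$ form a set of $\omega$-measure $\lesssim1/\Lambda$, by Besicovitch's covering theorem. The remaining points contain a compact set $F$ with $\omega(F)\ge\frac14$, and so $\sigma(F)\gtrsim R^n$. Let $u$ be $R^n$ times the Green function. It vanishes on $\Sigma$, and \eqref{eq:F} follows from \eqref{eq:cacc} and \eqref{eq:growth}.
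\end{proof}

Fix $\ep$, $Q_0$, $F$ and $u$. As before we write $L$ for the operator of which $u$ is a subsolution, and we assume it has the form given in Section \ref{sec:layer}. Constants may depend on $\ep$ and on the constants above, but not on $Q_0$. For $Z\in\Sigma$ put
$$\mW_K(Z,r)=\{Y\in B(Z,Kr):\ \delta(Y)\ge r/K\}.$$

\begin{lem}\label{lem:flat}
Consider $Z\in\Sigma$ and $r\le r_0/(4K)$ such that $d\le2\delta$ on $\mW=\mW_K(Z,r)$.
\begin{enumerate}
\item There is $m_0>0$ such that, for $K$ large enough, $\Sigma$ is flat at $(Z,r)$ whenever $|\pd_ju|\le m_0$ on $\mW$ for $0\le j<n$.
\item Given $m_0,c>0$, there is $\kappa>0$ such that, for $K$ large enough, $\Sigma$ is flat at $(Z,r)$ whenever the following holds for some $m\ge m_0$: one has $\pd_tu\le m+\kappa$ on $\mW$, and $\pd_tu(Y)\ge m-\kappa$ at a point with $|Y-Z|\le2r$ and $\delta(Y)\ge cr$.
\end{enumerate}
\end{lem}

\begin{proof}
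Take a sequence of counterexamples, normalized so that $Z=0$ and $r=1$, with $K\to\infty$, and with $m_0\to0$ in (1) or $\kappa\to0$ in (2). Along a subsequence, $\delta$ and $d$ converge locally uniformly to $\delta_\infty$ and $d_\infty$. The set $\Sigma_\infty=\{\delta_\infty=0\}$ has empty interior, by Ahlfors regularity. Hence $d_\infty\le2\delta_\infty$ everywhere.

By \eqref{eq:F} and interior estimates, we may assume that the functions $u$ converge locally uniformly to some $v$. We have $0\le v\le2C_0\delta_\infty$, and $v$ does not vanish identically in $B_2$. By Harnack's inequality, each component of $\{v>0\}$ is a component of the complement of $\Sigma_\infty$. It suffices to show that one of them is a half-space meeting $\overline{B_2}$. Indeed, its boundary then lies in $\Sigma_\infty$, and moving it inward by $\ep/2$ shows that the sets far along the sequence are flat.

In case (1), $\nabla'v=0$ on $\{v>0\}$, so $v=v(y)$. It is convex by Lemma \ref{lem:convex}, and $v(0)=0$. So the components of $\{v>0\}$ are half-spaces.

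In case (2), $m$ is bounded by \eqref{eq:dt}, and we may assume that $m$ and $Y$ converge. Let $U$ be the component of the complement of $\Sigma_\infty$ that contains the limit of $Y$. Harnack's inequality for $m+\kappa-\pd_tu$ gives $\pd_tv=m$ in $U$. Also $v>0$ in $U$ and $v=0$ on $\pd U$. So a vertical line that meets $U$ does so in a half-line $t>\phi(x)$, on which $v=m(t-\phi(x))$. As $\delta_\infty\ge v/(2C_0)$, the set $U$ contains a cone of fixed aperture around each such half-line. Thus $\phi$ is defined and Lipschitz on all of $\R^n$, and $U=\{t>\phi(x)\}$.

Let $w=m(t-\phi(x))$ on $\R^{1+n}$. By vertical translation and a diagonal argument, $w$ is a locally uniform limit of solutions in balls exhausting $\R^{1+n}$. The same holds for $w(X'+\xi,y)-w(X',y)$, for any $\xi\in\R^n$. This function is bounded, hence constant by the De Giorgi--Nash estimate on large balls. Therefore $w=a\cdot X'+g(y)$. Since $a\cdot X'$ is a solution, Lemma \ref{lem:convex} shows that both $g$ and $-g$ are convex. So $w$ is affine, and $U$ is a half-space.
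\end{proof}

Call $r\in2^{\mathbb Z}$ a \emph{bad scale} for $Z\in\Sigma$ if $r\ge d(Z)$ and $\Sigma$ is not flat at $(Z,r)$. Call a pair $(X,s)$ \emph{good}, with constant $C$, if the points of $\Sigma\cap B(X,Cs)$ having at most $C$ bad scales below $s$ form a set of measure at least $s^n/C$. A point $Y\notin\Sigma$ is good if $(Y,\delta(Y))$ is.

\begin{lem}\label{lem:glue}
Let $\mS$ be a set of points that are good with a common constant. Let $K\ge1$, and let $G\subset B(X_*,s)$ have Hausdorff content $\mH^n_\infty(G)\ge cs^n$. For $X\in G$ put
$$\rho(X)=\sup\{\delta(Y):\ Y\in\mS,\ \delta(Y)\le s,\ |Y-X|\le2K^2\delta(Y)\},$$
with $\sup\emptyset=0$. Suppose that, for each $X\in G$,
\begin{enumerate}
\item $X\in\Sigma$ if $\rho(X)=0$;
\item $\Sigma$ is flat at $(Z,r)$ whenever $Z\in\Sigma$, $|Z-X|\le r\le s/K$ and $\mW_K(Z,r)\cap\mS=\emptyset$.
\end{enumerate}
Then $(X_*,s)$ is good, with a constant controlled by $c$, $K$ and that of $\mS$.
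\end{lem}

\begin{proof}
The last condition in (2) holds as soon as $r>K\rho(X)$. Indeed, any $Y\in\mW_K(Z,r)$ then satisfies $\rho(X)<\delta(Y)\le s$ and $|Y-X|\le2Kr\le2K^2\delta(Y)$.

So points of $G$ with $\rho=0$ have no bad scale below $s/K$. If they have content at least $cs^n/2$, we are done. Otherwise the points with $\rho>0$ have at least this content. For each of them, choose $Y$ as in the definition of $\rho(X)$, with $\delta(Y)\ge\rho(X)/2$. As $Y$ is good, there is a set $E_X\subset\Sigma\cap B(X,C\rho(X))$, of measure $\gtrsim\rho(X)^n$, whose points have boundedly many bad scales below $\rho(X)$. By (2) they have none between $(C+K)\rho(X)$ and $s/K$. Vitali's lemma gives disjoint balls $B(X_i,C\rho(X_i))$ with $\sum\rho(X_i)^n\gtrsim s^n$. The union of the $E_{X_i}$ is the required set.
\end{proof}

Fix $m_0$ as in Lemma \ref{lem:flat}(1), and define
$$\mS_m=\{Y\notin\Sigma:\ d(Y)>2\delta(Y)\ \text{ or }\ \pd_tu(Y)\ge m\}.$$
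The next lemma is the quantitative form of Proposition \ref{prop:key}.

\begin{lem}\label{lem:good}
There are $c,C>0$ such that all $Y\in\mS_{m_0}$ with $\delta(Y)\le cr_0$ are good with constant $C$.
\end{lem}

\begin{proof}
We prove this for $\mS_m$, $m\ge m_0$, by downward induction in steps of a fixed size $\eta$. The constants change at each step.

Suppose $d(Y)>2\delta(Y)$, and let $Z\in\Sigma$ be nearest to $Y$. Then $d\ge\delta(Y)/2$ on $B(Z,\delta(Y)/2)$, so $Y$ is good. If $d(Y)\le2\delta(Y)$, then $|\pd_tu(Y)|\lesssim C_0$ by \eqref{eq:dt} and \eqref{eq:F}. So the statement holds for $m$ larger than a fixed constant.

Define $N$ by \eqref{eq:N} and put $s=N+10$. Take $\kappa\le m_0/2$ and $K\ge2s$ from Lemma \ref{lem:flat}(2), with $c=1/(5N)$. Let $\eta=\kappa/C_*$, with $C_*$ from Lemma \ref{lem:fatou}. Assume the statement for $m+\eta$, and let $\mS$ be the part of $\mS_{m+\eta}$ to which it applies. Let $\pd_tu(Y_0)\ge m$, and normalize so that $Y_0=0$ and $\delta(0)=2$. We take the ratio $\delta(Y_0)/r_0$ so small that $4s\le r_0$ and $\mS$ contains all points of $\mS_{m+\eta}$ with $\delta\le s$.

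If $\mS$ meets $B_1$, then $Y_0$ is good. Otherwise apply Lemma \ref{lem:hull} to the closed set $\Sigma\cup\overline{\mS}$. The domain $D_\Psi$ misses this set. So in $D_\Psi$ we have
$$Lu=0,\qquad u\le2C_0\delta,\qquad\pd_tu\le m+\eta .$$
Apply Lemma \ref{lem:fatou} to $m+\eta-\pd_tu$. For half of the points $x\in\Delta(0,\frac14)$,
\begin{equation}\label{eq:steep2}
\pd_tu(t,x)\ge m-\kappa\ge m_0/2\qquad\text{for }\Psi(x)<t\le0 .
\end{equation}
Let $G$ be the set of the corresponding points $X=(\Psi(x),x)$. It lies in $B_s$, and its content is bounded below. It remains to check the two hypotheses of Lemma \ref{lem:glue}.

For (2), let $Y=X+re_0$, noting that $r\le s/K\le\frac12$. Then $\delta(Y)\ge r/(5N)$ by Lemma \ref{lem:hull}(2), and $\pd_tu(Y)\ge m-\kappa$. So Lemma \ref{lem:flat}(2) applies.

For (1), suppose $X\notin\Sigma$. If $X\in\overline{\mS}$, then $\rho(X)>0$. Otherwise Lemma \ref{lem:hull}(3) gives $\ell>0$ and $Z\in\Sigma\cup\overline{\mS}$. By \eqref{eq:steep2},
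$$m_0\ell/2\le u(X+\ell e_0)\le2C_0\big(\delta(Z)+3\ell/N\big).$$
By \eqref{eq:N}, this yields $\delta(Z)\ge3\ell/N>0$. Hence $Z\in\overline{\mS}$ and $|Z-X|\le N\delta(Z)$. Also $\delta(Z)\le|Z|+2<s$. So again $\rho(X)>0$.
\end{proof}

\begin{thm}\label{thm:UR}
Let $A$ be real, elliptic and layered. Let $\Omega$ be a bounded open set with interior corkscrews and Ahlfors regular boundary. If the elliptic measure is in weak-$A_\infty$, then $\pd\Omega$ is uniformly rectifiable.
\end{thm}

\begin{proof}
Fix $\ep$ and $Q_0$. Lemma \ref{lem:good} holds with any of the derivatives $\pm\pd_j$, $0\le j<n$, in place of $\pd_t$. Let $\mS$ be the union of the resulting $2n$ sets of good points, and take $K$ from Lemma \ref{lem:flat}(1). For $Z\in\Sigma$ and $s\le cr_0$, the set $G=\Sigma\cap B(Z,s)$ satisfies the hypotheses of Lemma \ref{lem:glue}. So all these pairs $(Z,s)$ are good, with a common constant.

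Every cube $Q\subset Q_0$ contains $\Sigma\cap B(Z,Cs)$ for such a pair with $s\approx\ell(Q)$. If a non-flat cube $Q'$ meets $F$, then $\ell(Q')$ is a bad scale for each of its points. By (D), the non-flat subcubes of $Q_0$ that meet $F$ form a Carleson family.

Since $\sigma(F)\gtrsim\sigma(Q_0)$, Chebyshev's inequality shows that half of $F$ consists of points lying in boundedly many non-flat subcubes of $Q_0$. The constants do not depend on $Q_0$. A second use of (D) shows that the family of all non-flat cubes is Carleson. We conclude by (C).
\end{proof}

\begin{rem}
No hypothesis is made on the elliptic measure of the adjoint operator. If $\Omega$ is in addition a uniform domain, then it is a chord-arc domain, by the theorem and \cite{AHMNT}.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AAM} P. Auscher, A. Axelsson and A. McIntosh, Solvability of elliptic systems with square integrable boundary data, \emph{Ark. Mat.} 48 (2010).

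\bibitem{AMM} P. Auscher, A. McIntosh and M. Mourgoglou, On $L^2$ solvability of BVPs for elliptic systems, arXiv:1212.3931.

\bibitem{AGMT} J. Azzam, J. Garnett, M. Mourgoglou and X. Tolsa, Uniform rectifiability, elliptic measure, square functions, and $\ep$-approximability via an ACF monotonicity formula, arXiv:1612.02650.

\bibitem{AHM} J. Azzam, S. Hofmann, J. M. Martell, S. Mayboroda, M. Mourgoglou, X. Tolsa and A. Volberg, Rectifiability of harmonic measure, \emph{Geom. Funct. Anal.} 26 (2016).

\bibitem{AHMNT} J. Azzam, S. Hofmann, J. M. Martell, K. Nystr\"om and T. Toro, A new characterization of chord-arc domains, \emph{J. Eur. Math. Soc.} 19 (2017).

\bibitem{BM} L. Boccardo and F. Murat, Almost everywhere convergence of the gradients of solutions to elliptic and parabolic equations, \emph{Nonlinear Anal.} 19 (1992).

\bibitem{CFMS} L. Caffarelli, E. Fabes, S. Mortola and S. Salsa, Boundary behavior of nonnegative solutions of elliptic operators in divergence form, \emph{Indiana Univ. Math. J.} 30 (1981).

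\bibitem{DM} G. David and S. Mayboroda, Good elliptic operators on Cantor sets, \emph{Adv. Math.} 383 (2021).

\bibitem{DS} G. David and S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Amer. Math. Soc., 1993.

\bibitem{Fe} H. Federer, \emph{Geometric measure theory}, Springer, 1969.

\bibitem{HKMP} S. Hofmann, C. Kenig, S. Mayboroda and J. Pipher, Square function/non-tangential maximal function estimates and the Dirichlet problem for non-symmetric elliptic operators, \emph{J. Amer. Math. Soc.} 28 (2015).

\bibitem{HK} S. Hofmann and S. Kim, The Green function estimates for strongly elliptic systems of second order, \emph{Manuscripta Math.} 124 (2007).

\bibitem{HLMN} S. Hofmann, P. Le, J. M. Martell and K. Nystr\"om, The weak-$A_\infty$ property of harmonic and $p$-harmonic measures implies uniform rectifiability, \emph{Anal. PDE} 10 (2017).

\bibitem{HMMTZ} S. Hofmann, J. M. Martell, S. Mayboroda, T. Toro and Z. Zhao, Uniform rectifiability and elliptic operators satisfying a Carleson measure condition, \emph{Geom. Funct. Anal.} 31 (2021).

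\bibitem{HMM} S. Hofmann, M. Mitrea and A. J. Morris, The method of layer potentials in $L^p$ and endpoint spaces for elliptic operators with $L^\infty$ coefficients, \emph{Proc. Lond. Math. Soc.} 111 (2015).

\bibitem{JK} D. Jerison and C. Kenig, The Dirichlet problem in non-smooth domains, \emph{Ann. of Math.} 113 (1981).

\bibitem{KKPT} C. Kenig, H. Koch, J. Pipher and T. Toro, A new approach to absolute continuity of elliptic measure, with applications to non-symmetric equations, \emph{Adv. Math.} 153 (2000).

\bibitem{Ma} P. Mattila, \emph{Geometry of sets and measures in Euclidean spaces}, Cambridge Univ. Press, 1995.

\bibitem{MMP} A. Merlo, M. Mourgoglou and C. Puliatti, Layer potentials for elliptic operators with DMO-type coefficients: big pieces $Tb$ theorem, quantitative rectifiability, and free boundary problems, arXiv:2505.23478.

\bibitem{MPT} M. Mourgoglou, B. Poggi and X. Tolsa, Solvability of the Poisson--Dirichlet problem with interior data in $L^{p'}$-Carleson spaces and its applications to the $L^p$-regularity problem, arXiv:2207.10554.

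\bibitem{PPT} L. Prat, C. Puliatti and X. Tolsa, $L^2$-boundedness of gradients of single-layer potentials and uniform rectifiability, \emph{Anal. PDE} 14 (2021).

\bibitem{R} A. Ros\'en, Layer potentials beyond singular integral operators, \emph{Publ. Mat.} 57 (2013).

\bibitem{TZ} T. Toro and Z. Zhao, Boundary rectifiability and elliptic operators with $W^{1,1}$ coefficients, arXiv:1708.00539.

\end{thebibliography}

\end{document}
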